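# Binary search from moments: a short proof with dice, and the tight bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Megow, Stein and Verschae proved that a search strategy knowing only the first $k$ moments of a distribution on $n$ ordered points has approximation ratio $\Omega(\log\frac{n}{k\log n})$. Their proof uses LP duality, Bernstein's inequality and a theorem of Rakhmanov. We give a one-page proof that uses none of these and yields the stronger bound $\Omega(\log\frac{2n}{k})$. The hard instances are explicit: roll $6k$ dice, reweight their sum by one polynomial, and split the result into residue classes. The same kind of polynomial gives a matching upper bound, so the ratio is $\Theta(\log\frac{2n}{k})$ for all $1\le k\le n$. We also give a short proof of their companion result that well-chosen linear measurements do much better than moments.

## 1. Introduction

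### The model

We use the model of [MSV26]. Let $n\ge2$ and $[n]_0=\{0,\dots,n-1\}$. Logarithms are to base 2.

A target $t\in[n]_0$ is drawn from a distribution $p$. A query at $v$ reveals whether $t<v$, $t=v$ or $t>v$. A strategy $S$ queries adaptively until it hits the target or only one candidate remains. Let $q(S,t)$ be its number of queries on target $t$, and put

$$\operatorname{cost}_p(S)=\sum_t p_t\,q(S,t),\qquad \operatorname{OPT}(p)=\min_S\operatorname{cost}_p(S)\ge1 .$$

A *sketch* is a function $\sigma$ of $p$. The best approximation ratio achievable from $\sigma(p)$ alone is

$$\alpha(\sigma)=\sup_{y}\ \inf_S\ \sup_{p:\ \sigma(p)=y}\ \frac{\operatorname{cost}_p(S)}{\operatorname{OPT}(p)},$$

where $y$ ranges over the values of $\sigma$. The *moment sketch* is $\sigma_k(p)=\big(\sum_t p_t\,t^i\big)_{i=0}^k$. A *linear measurement* is any sum $\sum_t a_tp_t$ whose coefficients do not depend on $p$.

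### Previous results

The main theorem of Megow, Stein and Verschae [MSV26, Theorem 2 and Section 4.2] states that there is a constant $C'$ such that, for large $n$ and $1\le k\le n/(C'\log n)$,

$$\alpha(\sigma_k)=\Omega\Big(\log\frac{n}{k\log n}\Big). \tag{1}$$

It also holds for randomized strategies. In contrast, they show that $O(n^\varepsilon\log^4n)$ suitable linear measurements give ratio $O(1/\varepsilon)$ [MSV26, Section 5].

To my knowledge, theirs is the only previous proof of (1). It seeks a signed vector of small $\ell_1$-norm that corrects the difference between the moments of two point masses. LP duality turns this into a question about polynomials bounded on a grid. Rakhmanov's theorem [Rak07] bounds such polynomials between grid points, and Bernstein's inequality then bounds their derivatives. Finally, many corrections are combined into a family of distributions with equal moments, and a counting argument shows that no strategy serves them all.

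### What is new

The main contribution is an elementary, self-contained proof of the following strengthening of (1).

**Theorem 1.** *For all integers $n\ge2$ and $k\ge1$, even if randomized strategies are allowed,*

$$\alpha(\sigma_k)\ \ge\ \frac1{170}\,\log\frac{n}{24k}.$$

Since $\alpha(\sigma_k)\ge1$ and $\log48<6$, this gives $\alpha(\sigma_k)\ge\frac1{176}\log\frac{2n}{k}$. In particular, it implies (1) on its whole range. The new bound has the right order:

**Theorem 2.** *For $1\le k\le n$, we have $\alpha(\sigma_k)\le\log\frac nk+7$.*

Thus $\alpha(\sigma_k)=\Theta(\log\frac{2n}k)$, and a constant ratio is possible exactly when $k=\Omega(n)$. The previously known necessary condition was $k=\Omega(n/\log n)$.

We also reprove the other half of the separation. Our proof uses fewer measurements than that of [MSV26] and avoids the Johnson–Lindenstrauss lemma.

**Theorem 3.** *For every $\varepsilon\in(0,1)$ there is a sketch $\sigma$ of at most $2n^\varepsilon\min\{\lceil1/\varepsilon\rceil,\lceil\log n\rceil\}$ linear measurements with $\alpha(\sigma)\le1+2\lceil1/\varepsilon\rceil$.*

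### Sources of the ideas

We keep the outer plan of [MSV26]: find many distributions with equal moments, each easy to search, and then count. Only the construction changes.

The dice identity (3) below is a form of Prouhet's classical result on equal sums of like powers (see [Wri59]). The weight $g^4$ is Jackson's kernel [Jac12]. Cristi, Russo and Zhang [CRZ26, Theorem 3.2] recently used residue classes to match moments in lower bounds for other decision problems. Their distributions live on the unbounded set $\{B^j:j\ge0\}$ and are split by the residue of $j$.

The upper bounds use weighted bisection [Meh75]. Theorem 2 also uses Shtarkov's idea of coding with an upper envelope of the possible distributions [Sht87].

## 2. The lower bound

We need one standard polynomial.

**Lemma 4.** *For every odd $d\ge1$ there is a real polynomial $g$ of degree at most $d-1$ with*

$$g(0)=1,\qquad |g(x)|\le\min\Big\{1,\frac{n}{d\,|x|}\Big\}\quad\text{for }0<|x|\le n. \tag{2}$$

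*Proof.* Expand $\sin d\theta=\operatorname{Im}(\cos\theta+i\sin\theta)^d$. Each term has an odd power of $\sin\theta$ and, as $d$ is odd, an even power of $\cos\theta$. Hence $\frac{\sin d\theta}{d\sin\theta}$ is a polynomial $g$ of degree at most $d-1$ in $x=n\sin\theta$. Letting $\theta\to0$ gives $g(0)=1$. The bound follows from $|\sin d\theta|\le\min\{d|\sin\theta|,1\}$. ∎

### Proof of Theorem 1

Let $h=\lceil n/(6k)\rceil$. Split $[n]_0$ into its residue classes $C_0,\dots,C_{h-1}$ modulo $h$. We construct one distribution on each class.

**Step 1: Roll dice.** Let $X=X_1+\dots+X_{6k}$, where the $X_j$ are independent and uniform on $\{0,\dots,h-1\}$. Since $6k(h-1)<n$, we have $X\in[n]_0$. For every polynomial $f$ of degree less than $6k$ and every $r$,

$$\mathbb E\big[f(X)\,\mathbf 1\{X\in C_r\}\big]=\frac1h\,\mathbb E[f(X)]. \tag{3}$$

To see this, expand $f(X)$ into monomials in $X_1,\dots,X_{6k}$. Each monomial omits some die. Once all the other dice are fixed, the monomial is constant, while $X\in C_r$ still has probability $1/h$. So (3) holds monomial by monomial.

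**Step 2: Reweight and split.** Let $m$ be a most likely value of $X$. Take $g$ from Lemma 4 with $d$ the odd number in $\{k,k+1\}$, so that $\deg g\le k$ and $n/d\le6h$. Define

$$w(t)=\Pr(X=t)\,g(t-m)^4\ \ge 0 .$$

For $0\le i\le k$, the polynomial $f(t)=t^i\,g(t-m)^4$ has degree at most $5k$. By (3),

$$\sum_{t\in C_r}w(t)\,t^i\quad\text{does not depend on }r. \tag{4}$$

Taking $i=0$, all classes have the same total weight $Z$. One of them contains $m$, so

$$Z\ \ge\ w(m)=\Pr(X=m)>0 .$$

Let $p^{(r)}$ be the distribution equal to $w/Z$ on $C_r$ and to zero elsewhere. By (4), the distributions $p^{(0)},\dots,p^{(h-1)}$ have the same first $k$ moments. Moreover, $\Pr(X=t)\le\Pr(X=m)\le Z$ for every $t$, so (2) gives

$$p^{(r)}_t\ \le\ g(t-m)^4\ \le\ \Big(\frac{6h}{|t-m|}\Big)^4\qquad(t\ne m). \tag{5}$$

**Step 3: Each $p^{(r)}$ is easy to search.** List $C_r$ as $t_0,t_1,\dots$ in order of nondecreasing distance from $m$. The points $t_0,\dots,t_j$ are at least $h$ apart and all lie within distance $|t_j-m|$ of $m$. Hence $|t_j-m|\ge jh/2$, and (5) gives $p^{(r)}_{t_j}\le(12/j)^4$ for $j\ge1$.

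Query $t_0,t_1,\dots$ in turn, skipping points already excluded, and then finish arbitrarily. This identifies $t_j$ within $j+1$ queries. Therefore

$$\operatorname{OPT}(p^{(r)})\ \le\ 1+\sum_{j}j\,p^{(r)}_{t_j}\ \le\ 1+12+\sum_{j>12}\frac{12^4}{j^3}\ \le\ 13+\int_{12}^\infty\frac{12^4}{x^3}\,dx=85 .$$

**Step 4: No strategy serves them all.** A deterministic strategy $S$ is a binary tree with one node per target, and a target at depth $\ell$ needs at least $\ell$ queries. So fewer than $2^{\ell+1}$ targets are identified within $\ell$ queries. In particular, fewer than $h/2$ targets are identified within $\log(h/4)$ queries. The classes are disjoint, so at least half of them contain no such target. Hence

$$\frac1h\sum_{r=0}^{h-1}\operatorname{cost}_{p^{(r)}}(S)\ \ge\ \frac12\log\frac h4\ \ge\ \frac12\log\frac n{24k}.$$

Taking expectations gives the same inequality for randomized $S$. Thus every strategy costs at least $\frac12\log\frac n{24k}$ on some $p^{(r)}$. All the $p^{(r)}$ have the same sketch and have optimum at most $85$, which proves the theorem. ∎

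### Why the heavier tools are not needed

The difficulty in (1) is to obtain equal moments and concentration together. Starting from point masses, as [MSV26] does, gives concentration at once, but the cost of repairing the moments must then be bounded.

We start from equal moments, which survive reweighting by any polynomial of low degree. Concentration then requires only a lower bound on each class's normalizing constant. These constants are themselves zeroth moments, so they are all equal, and the single point $m$ bounds them all.

The factor $\log n$ in (1) arises from charging a full binary search to all mass outside a peak. For that reason [MSV26] constructs peaks of mass $1-O(1/\log n)$. We do not construct such peaks, because the tail bound (5) already gives constant search cost.

## 3. The upper bounds

This section is not needed for Theorem 1. Let $H(p)=\sum_tp_t\log(1/p_t)$, where sums of this kind run over the support of $p$. We use two standard facts.

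First, the answer sequences of a strategy form a ternary prefix code for the targets. Every such code has expected length at least $H(p)/\log 3$ [CT06, Theorem 5.3.1]. Hence

$$H(p)\le(\log3)\operatorname{OPT}(p). \tag{6}$$

Second, let $W_t\ge0$ be weights on $[n]_0$ with total $|W|$. Let $S_W$ be the strategy that always queries a weighted median of the remaining interval, or any remaining point if that interval has weight zero. Each unsuccessful query at least halves the remaining weight. The target $t$ is still a candidate just before the last query, so $W_t\le2^{1-q(S_W,t)}|W|$. If $W$ is positive on the support of $p$, this gives

$$\operatorname{cost}_p(S_W)\le1+\log|W|+\sum_tp_t\log\frac1{W_t}. \tag{7}$$

It therefore suffices to compute good weights from the sketch.

### Proof of Theorem 2

Take $g$ from Lemma 4 with $d=2\lfloor k/4\rfloor+1$. Then $\deg g^2\le k$ and $d\ge k/3$. Define

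$$W_t=\sum_{s\in[n]_0}p_s\,g(s-t)^2 .$$

This is the expectation under $p$ of a polynomial of degree at most $k$, so it is determined by $\sigma_k(p)$. The term $s=t$ shows that $W_t\ge p_t$. By (2), for every $s\in[n]_0$,

$$\sum_{t\in[n]_0}g(s-t)^2\ \le\ 1+2\int_0^\infty\min\Big\{1,\frac{n^2}{d^2x^2}\Big\}\,dx\ =\ 1+\frac{4n}d\ \le\ \frac{13n}k .$$

Averaging over $s$ gives $|W|\le13n/k$. By (7),

$$\operatorname{cost}_p(S_W)\le H(p)+\log\frac{26n}{k}.$$

By (6) and $\operatorname{OPT}(p)\ge1$, the approximation ratio is at most $\log3+\log\frac{26n}k<\log\frac nk+7$. ∎

### Proof of Theorem 3

Let $b=\lceil n^\varepsilon\rceil$ and $D=\lceil\log_bn\rceil$. Then

$$2\le b\le2n^\varepsilon,\qquad D\le\min\{\lceil1/\varepsilon\rceil,\lceil\log n\rceil\}.$$

Write each $t\in[n]_0$ in base $b$, with digits $t[1],\dots,t[D]$. The sketch records the distribution of each digit:

$$\pi_j(a)=\sum_{t:\ t[j]=a}p_t\qquad(1\le j\le D,\ \ 0\le a<b).$$

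These are $bD$ linear measurements. Put $W_t=\prod_{j=1}^D\pi_j(t[j])$. Since $W$ is the restriction of a product distribution to $[n]_0$, we have $|W|\le1$. Every factor is at least $p_t$, so $W_t\ge p_t^D$. By (7) and (6),

$$\operatorname{cost}_p(S_W)\le1+D\,H(p)\le(1+2D)\operatorname{OPT}(p).\qquad ∎$$
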